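\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\tQ}{\tilde{\mathrm{Q}}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\tstar}{\mathbin{\tilde{\star}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\del}{\partial}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HF}{\operatorname{HF}}
\newcommand{\CF}{\operatorname{CF}}
\newcommand{\SH}{\operatorname{SH}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Cohomology F-manifolds in Hamiltonian Floer theory]{A short proof of the cohomology F-manifold structure in Hamiltonian Floer theory}
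\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Fabert's theorem that the big pair-of-pants product makes the sum of the Floer homologies of the powers of a Hamiltonian symplectomorphism into a cohomology F-manifold. The master equation, commutativity and associativity are one boundary formula, applied to a point, a half-circle and a segment in the configuration spaces of the plane. The asymptotic markers are taken to be parallel, so that the $L_\infty$-structure extends the usual Lie bracket. We also show that, with the markers inherited literally from the mapping torus, the theorem fails for $T^*S^1$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction and summary}

The pair-of-pants product is the Floer-theoretic counterpart of the small quantum product. A counterpart of the big quantum product, which also makes sense for open manifolds, was introduced by Fabert \cite{F}. It counts pairs of pants with any number of further punctures, which move freely and at which a variable Floer chain $q$ is inserted. The result is a product of vector fields on the Floer complex. Punctures now collide in real codimension one. The collisions are recorded by an $L_\infty$-structure, or equivalently by an odd vector field, and the product becomes associative on the cohomology of this vector field.

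We work under the hypotheses of \cite{F}. The symplectic manifold $(M,\omega)$ is closed or is the completion of a compact manifold with contact-type boundary. It is semimonotone, that is, $\omega=\tau c_1$ on $\pi_2(M)$ for some $\tau\geq0$. The Hamiltonian symplectomorphism $\phi$ and its powers are nondegenerate, and in the open case the Hamiltonian is linear at infinity. Coefficients lie in the universal Novikov field $\Lambda$ over $\IQ$, and gradings are modulo two.

A \emph{differential graded manifold} is a graded linear space $\Q$ with an odd vector field $X$ such that $X(0)=0$ and $[X,X]=0$. Its vector fields form a complex $(\T\Q,[X,\cdot])$. It is a \emph{cohomology F-manifold} if the cohomology of this complex carries a graded commutative and associative product \cite[Definition 5.3]{F}. The main theorem of \cite{F} (Theorems 0.5 and 5.4 there) is the following.

\begin{theorem}\label{main}
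The $L_\infty$-structure and the big pair-of-pants product make $\Q=\bigoplus_{k\geq1}\HF(\phi^k)$ into a cohomology F-manifold. The product is given by a tensor field $\star$ with $\LL_X\star=0$, whose value at zero is the small pair-of-pants product.
\end{theorem}

One point in this statement has to be fixed. In \cite{F} the vector field is introduced as the differential of the full contact homology of the mapping torus of $\phi$. It is then identified with a count of Floer curves whose asymptotic markers rotate together and which extends the usual Lie bracket \cite[Proposition 2.7]{F}. These two descriptions are not equivalent. The usual bracket comes from markers which all turn at the same speed, whereas in the mapping torus the marker at an orbit of period $k$ turns at speed $1/k$. \emph{We prove Theorem \ref{main} for the second description: all markers, for the vector field and for the product, are parallel.} This places no restriction on $M$ or $\phi$. With the first description the theorem is false.

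\begin{proposition}\label{false}
Let $M=T^*S^1$, let the slope of the Hamiltonian be large, and let $X'$ be the vector field on $\Q$ given by the contact homology of the mapping torus. No tensor field $\star$ whose value at zero is the pair-of-pants product satisfies $\LL_{X'}\star=0$.
\end{proposition}

The proof of Theorem \ref{main} goes as follows. Let $B$ be a family of configurations of $n$ points in the plane. Adding free punctures and inserting $q$ at them gives a $(1,n)$-tensor field $T_B$. We use three families:
\begin{equation}\label{three}
P=\{(0,1)\},\qquad C=\{(0,e^{i\theta}):0<\theta<\pi\},\qquad A=\{(0,x,1):0<x<1\}.
\end{equation}
The tensor $T_P$ is the big product. The degenerations caused by the free punctures add up to the Lie derivative, so the Lie derivative of $T_B$ is the contribution of the ends of $B$. The point $P$ has no ends, which is the master equation. The ends of $C$ are the two orders of a product, and the ends of $A$ are the two bracketings of a triple product.

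The argument in \cite{F} passes through symplectic field theory, with weighted markers and multivalued perturbations. It fixes the markers by an auxiliary marked point, needs a submersion theorem to keep this point away from the punctures, and treats associativity by a second boundary analysis with two such points. None of these steps occurs here. Another route to such structures is now available. Abouzaid, Groman and Varolgunes \cite{AGV} construct an action of the chains on the framed little discs operad on a large model of symplectic cochains. Formality of the operad gives a homotopy Gerstenhaber algebra, and Merkulov \cite[Theorem B]{Mer} associates a cohomology F-manifold to any such algebra. That route yields more, including an integrability condition which \cite{F} does not ask for. We use none of its three theorems. Our only analytic input is classical Floer theory for moduli spaces of dimension zero and one.

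The ingredients have known sources. The relation between planar configuration spaces and $L_\infty$-algebras goes back to Getzler and Jones \cite{GJ}. The $L_\infty$-structure in Floer theory with parallel, or aligned, markers is constructed by Pomerleano and Seidel \cite{PS} and by Borman, El Alami and Sheridan \cite{BES}. Studying a product on tangent cohomology by moving two points along a path, among freely moving points, is an idea of Kontsevich \cite[Section 8]{K}. Closest to our proof is the work of Alm \cite[Section 1.3]{Alm}, who describes the faces of the spaces of configurations with some points on a horizontal line and applies them to deformation quantization. The passage to homology uses the minimal model lemma \cite{Su,K}. That the markers in the mapping torus turn at different speeds was noted by Fabert and Salchow \cite{FS}. What is added here is the direct derivation of Theorem \ref{main} from the families \eqref{three}, together with Proposition \ref{false}. Invariance and the comparison with quantum cohomology form a separate theorem of \cite{F} and are not discussed.

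Sections 1 and 2 set up the vector field, and Sections 3 and 4 prove Theorem \ref{main}. Section 5 proves Proposition \ref{false} and is not needed for the theorem. The appendix contains the analysis.

\section{Floer homology and punctured planes}

\noindent\emph{Floer complexes}\medskip

For each $k\geq1$ fix a Hamiltonian $H^k$ generating $\phi^k$, for instance $H^k_t=kH_{kt}$, and a regular time-dependent almost complex structure $J^k$. In the open case $H^k$ has slope $k\mu$ for some fixed $\mu$. No other relation between the $H^k$ is used, so they may be perturbed independently. Put
\[
\tQ=\bigoplus_{k\geq1}\CF(\phi^k),
\]
with Floer differential $\delta$, graded so that the pair-of-pants product is even. We call $k$ the \emph{weight}. Each summand has finite dimension.

\medskip\noindent\emph{Configurations in the plane}\medskip

For $r\geq2$ let $F_r$ be the space of $r$ distinct labelled points in $\IC$, modulo the maps $w\mapsto aw+b$ with $a>0$. It is an open subset of the unit sphere in $\IC^r/\IC$ and has odd dimension $2r-3$. We orient it so that $\IR_{>0}\times F_r\subset\IC^r/\IC$ has the complex orientation. Relabelling preserves this orientation.

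The Fulton--MacPherson compactification $\overline F_r$ is a compact manifold with corners, to which the angles $\theta_{ij}=\arg(z_j-z_i)$ extend smoothly \cite[Section 5]{K}. Its strata of codimension $c$ are products of $c+1$ spaces $F_s$, indexed by trees. In particular, there is one face $F_{r-s+1}\times F_s$ for each set $S$ of $s$ colliding points, where $2\leq s<r$. We always write the outer configuration first.

Near such a face, use one point $p$ of $S$ in the outer configuration and write the points of $S$ as $p+\epsilon y_j$ with $y\in F_s$. If the outer configuration varies in an oriented family $B'$, the nearby configurations form an open subset of $B'\times\IR_{>0}\times F_s$. The outward normal is $-\del_\epsilon$, so the oriented face is
\begin{equation}\label{collision}
-(-1)^{\dim B'}\,B'\times F_s.
\end{equation}
In particular, all faces of $\overline F_r$ have sign $+$.

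\medskip\noindent\emph{Operations}\medskip

A point of $F_r$ gives a punctured plane with inputs at $z_1,\dots,z_r$ and output at $\infty$. At every puncture we take the positive real direction as asymptotic marker. By a \emph{family} we mean an oriented submanifold $B\subset F_r$ with two properties. Its closure in $\overline F_r$ is a submanifold with corners transverse to the strata, and each stratum of the closure is a product of submanifolds of the factors $F_s$. We write $\del B$ for the sum of its oriented faces of codimension one. Only countably many families will occur.

Counting rigid Floer solutions with domain in $B$ gives a map $\Phi(B):\tQ^{\otimes r}\to\tQ$. For a face $B'\times B''$ we let $\Phi$ be the composite obtained by inserting $\Phi(B'')$ into the relevant input of $\Phi(B')$. We write $\circ_i$ for insertion into the $i$-th input, use the Koszul sign rule, and put
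\[
\ell_1=-\delta,\qquad \ell_r=\Phi(F_r)\quad(r\geq2).
\]
The following is the usual count of the ends of one-dimensional moduli spaces. It is proved in the appendix.

\begin{proposition}\label{stokes}
For generic Floer data, $\Phi(B)$ is a well-defined map of parity $\dim B$ which preserves total weight and is equivariant under relabelling. It satisfies
\begin{equation}\label{ends}
\Phi(\del B)+\ell_1\circ\Phi(B)-(-1)^{\dim B}\sum_{i=1}^r\Phi(B)\circ_i\ell_1=0.
\end{equation}
\end{proposition}

\section{The $L_\infty$-structure as a differential graded manifold}

To each generator $\gamma$ of $\tQ$ attach a coordinate $q_\gamma$ of the same parity and weight. Let $\OO$ be the graded commutative polynomial algebra in these coordinates. Vector fields are derivations of $\OO$. Identifying $\del/\del q_\gamma$ with $\gamma$, we have
\[
\T\tQ=\prod_k\OO\otimes\CF(\phi^k).
\]
Let $\nabla_v$ denote the action of the derivation $v$ on the coefficients of a vector field. Then $[v,w]=\nabla_vw-(-1)^{|v||w|}\nabla_wv$, and the even element $q=\sum q_\gamma\gamma$ satisfies $\nabla_vq=v$.

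We extend the maps $\Phi(B)$ multilinearly over $\OO$ and write $q^m$ for $m$ copies of $q$. Since weights are positive, all series below are finite in each weight. The maps $\ell_r$ are odd and graded symmetric. Put
\[
\tX=\sum_{r\geq1}\frac1{r!}\,\ell_r(q^r),\qquad Dv=\sum_{m\geq0}\frac1{m!}\,\ell_{m+1}(v,q^m).
\]
The Leibniz rule gives $\nabla_v\tX=(-1)^{|v|}Dv$, and hence
\begin{equation}\label{bracket}
[\tX,v]=\nabla_{\tX}v-Dv,\qquad [\tX,\tX]=-2D\tX.
\end{equation}

\begin{proposition}
The pair $(\tQ,\tX)$ is a differential graded manifold.
\end{proposition}

\begin{proof}
Clearly $\tX$ is odd and vanishes at zero. Evaluate \eqref{ends} for $B=F_r$ on $q^r$. All signs are $+$, so
\[
\sum_{s=1}^r\binom rs\,\ell_{r-s+1}\bigl(\ell_s(q^s),q^{r-s}\bigr)=0.
\]
For $r=1$ this holds because $\delta^2=0$. Dividing by $r!$ and summing over $r$ gives $D\tX=0$.
\end{proof}

Identities between tensor fields may be checked on even arguments, since an odd argument can be multiplied by an auxiliary odd constant. For a $(1,n)$-tensor field $T$ of parity $b$ and even $v=(v_1,\dots,v_n)$, the Lie derivative is
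\begin{equation}\label{lie}
(\LL_{\tX}T)(v)=[\tX,T(v)]-(-1)^b\sum_iT(v_1,\dots,[\tX,v_i],\dots,v_n).
\end{equation}

\section{Big pair-of-pants product}

Let $B$ be one of $P,C\subset F_2$ or $A\subset F_3$ from \eqref{three}, where $C$ and $A$ are oriented by increasing $\theta$ and $x$. Let $b=\dim B$. We call the $n$ points of a configuration in $B$ \emph{special}. Let $B_m\subset F_{n+m}$ be obtained by adding $m$ \emph{free} points anywhere in their complement. It is an open subset of $B\times\IC^m$ and is oriented as such. Thus $\Phi(B_m)$ has parity $b$ and is graded symmetric in the free inputs.

\begin{definition}
Let $T_B$ be the $(1,n)$-tensor field
\[
T_B(v_1,\dots,v_n)=\sum_{m\geq0}\frac1{m!}\,\Phi(B_m)(v_1,\dots,v_n,q^m).
\]
The \emph{big pair-of-pants product} is $v_1\tstar v_2=T_P(v_1,v_2)$.
\end{definition}

So $\tstar$ counts Floer solutions with two inputs at $0$ and $1$, any number of further inputs at varying positions, and fixed asymptotic markers. Its value at $q=0$ is $\Phi(P)$, the small pair-of-pants product. Let $P^{\op}$ be $P$ with its two labels exchanged.

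\begin{lemma}\label{faces}
Each $B_m$ is a family. It has the following oriented faces, where $S$ is the set of colliding points.
\begin{enumerate}
\item[(i)] For each $S$ containing all special points, a face $+F_s\times B_{m'}$.
\item[(ii)] For each $S$ containing at most one special point, a face $-(-1)^bB_{m'}\times F_s$.
\item[(iii)] The faces over the ends of $B$. For $P$ there are none. For $C$ they are $P^{\op}_m$ and $-P_m$. For $A$ there is a face $\pm P_{m'}\times P_{m''}$ for each $S$ whose special points are $z_2,z_3$ (sign $+$) or $z_1,z_2$ (sign $-$).
\end{enumerate}
\end{lemma}

\begin{proof}
The spaces $P_m$, $C_m$ and $A_m$ are cut out by $\theta_{12}=0$, by $0<\theta_{12}<\pi$, and by $\theta_{12}=\theta_{23}=0$. On a stratum of $\overline F_{n+m}$, each angle is measured in a single factor, and rotating that factor shows that the angle is a submersion. If $\theta_{12}$ and $\theta_{23}$ are measured in different factors, they vary independently. If they are measured in the same factor and both vanish, they involve three distinct points there, and moving the first and the third varies them independently. So the conditions are transverse to all strata and each involves only one factor. Hence $B_m$ is a family. Its faces are those listed, because a collision of $z_1$ and $z_3$ without $z_2$ would force $\theta_{23}=\theta_{12}+\pi$.

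It remains to find the signs. In (i) the $s-1$ free points outside $S$ go to infinity. Their positions lie in $\IR_{>0}\times F_s\subset\IC^{s-1}$. This factor has even dimension and can be moved to the front, and the outward normal is the direction of increasing scale. So the sign is $+$. Case (ii) is \eqref{collision}. In (iii) the free points are at most translated and rescaled by positive numbers, which preserves their complex orientation. So the sign is that of the corresponding end of the interval $B$.
\end{proof}

\section{Cohomology F-manifolds}

\noindent\emph{Master equation}

\begin{proposition}\label{master}
For even vector fields $v_1,v_2,v_3$ we have
\begin{align*}
\LL_{\tX}T_P&=0,\\
(\LL_{\tX}T_C)(v_1,v_2)&=v_2\tstar v_1-v_1\tstar v_2,\\
(\LL_{\tX}T_A)(v_1,v_2,v_3)&=v_1\tstar(v_2\tstar v_3)-(v_1\tstar v_2)\tstar v_3.
\end{align*}
\end{proposition}

\begin{proof}
Substitute \eqref{bracket} into \eqref{lie} and expand $\nabla_{\tX}(T_B(v))$ by the Leibniz rule. The terms containing $\nabla_{\tX}v_i$ cancel, and $\nabla_{\tX}q=\tX$. This leaves
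\begin{equation}\label{expand}
\begin{split}
-(\LL_{\tX}T_B)(v)=DT_B(v)&-(-1)^b\sum_iT_B(v_1,\dots,Dv_i,\dots,v_n)\\
&-(-1)^b\sum_{m\geq0}\frac1{m!}\,\Phi(B_{m+1})(v,\tX,q^m).
\end{split}
\end{equation}
Now evaluate \eqref{ends} for $B_m$ on $(v,q^m)$, divide by $m!$ and sum over $m$. The term $\ell_1\circ\Phi(B_m)$ has the form and sign of case (i) of Lemma \ref{faces}, with $S$ the set of all points. The terms $\Phi(B_m)\circ_i\ell_1$ have the form and sign of case (ii), with $S$ a single point. We include them in these cases.

There are $\binom mj$ sets $S$ with given special points and $j$ free points, and they contribute equally. Since
\[
\frac1{m!}\binom mj=\frac1{j!}\cdot\frac1{(m-j)!},
\]
the free points inside and outside $S$ are summed independently, each with its own factorial. So the sets containing all special points give the first term on the right of \eqref{expand}. Those containing exactly one give the second term, and those containing none give the third. By \eqref{ends}, $(\LL_{\tX}T_B)(v)$ therefore equals the contribution of the faces (iii). Summed in the same way, this is the stated right-hand side.
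\end{proof}

\noindent\emph{Passing to homology}\medskip

The transfer to $\Q$ uses the minimal model lemma. Positivity of the weights makes its proof short, so we include it.

\begin{lemma}\label{minimal}
After a weight-preserving polynomial change of coordinates on $\tQ$, the coordinates fall into three groups $y,\xi,\eta$ such that
\[
\tX=X+\sum_j\eta_j\frac{\del}{\del\xi_j},
\]
where $X$ is a vector field in the variables $y$ alone and has no linear term.
\end{lemma}

\begin{proof}
Split each Floer complex into its homology and an acyclic complex. This gives linear coordinates in which the linear part of $\tX$ is $\sum\eta_j\,\del/\del\xi_j$. The nonlinear terms of a polynomial of weight $k$ involve only coordinates of weight less than $k$. So replacing $\eta_j$ by $\tX\xi_j$ is a triangular, hence invertible, change of coordinates. Now $\tX\xi_j=\eta_j$ and $\tX\eta_j=0$.

Let $Y=\sum\xi_j\,\del/\del\eta_j$, and let $N$ be the derivation which counts the degree in $(\xi,\eta)$. Suppose inductively that $\tX$ sends every $y$-coordinate of weight less than $k$ to a polynomial in the $y$-coordinates. Then $[\tX,Y]=N$ on all coordinates of weight less than $k$, and so on the algebra they generate. On this algebra $\tX$ preserves the degree in $(\xi,\eta)$. For a coordinate $y$ of weight $k$, the closed element $\tX y$ lies in this algebra. Split it by degree as $f_0+f_1+\cdots$. Each $f_p$ is closed, so $f_p=\tX(Yf_p/p)$ for $p\geq1$. After the triangular change $y\mapsto y-\sum_{p\geq1}Yf_p/p$ we have $\tX y=f_0$, which completes the induction.
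\end{proof}

The variables $y$ are coordinates on $\Q=\bigoplus_k\HF(\phi^k)$, which we identify with $\{\xi=\eta=0\}$. We have $[X,X]=0$, and $X$ is the transferred $L_\infty$-structure.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Vector field product.} By the first identity of Proposition \ref{master}, $[\tX,\cdot]$ is a derivation of $\tstar$. So $\tstar$ descends to the cohomology of $\T\tQ$.

\emph{Commutativity and associativity.} On closed arguments, \eqref{lie} shows that $(\LL_{\tX}T)(v)=[\tX,T(v)]$ is exact. The other two identities therefore say that the induced product is graded commutative and associative. Hence $(\tQ,\tX,\tstar)$ is a cohomology F-manifold.

\emph{Transfer.} Use the coordinates of Lemma \ref{minimal}, also for $\nabla$. The Jacobian matrix of $\tX$ does not depend on $(\xi,\eta)$, so
\[
\LL_{\tX}\nabla_Y+\nabla_Y\LL_{\tX}=\nabla_N.
\]
On the subcomplex of vector fields vanishing along $\Q$ the operator $\nabla_N$ is invertible, so this subcomplex is acyclic. Thus setting $\xi=\eta=0$ in the coefficients is a quasi-isomorphism. It respects products because $\tstar$ is a tensor field.

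Its target is the direct sum of the complex $(\T\Q,[X,\cdot])$ and the complex $W$ of fields along $\Q$ in the directions $\del/\del\xi_j$ and $\del/\del\eta_j$. Since $[\tX,\del/\del\xi_j]=\pm\del/\del\eta_j$, the complex $W$ is the cone of an isomorphism and is acyclic. Let $\pi$ be the projection onto $\T\Q$ along $W$, and put
\[
v_1\star v_2=\pi(v_1\tstar v_2)\qquad\text{for }v_1,v_2\in\T\Q.
\]
This tensor field is a composite of chain maps, so $\LL_X\star=0$. The inclusion of $\T\Q$ and the projection $\pi$ are mutually inverse on cohomology. So the cohomology of $\T\Q$ with $\star$ is isomorphic, as an algebra, to that of $\T\tQ$ with $\tstar$. In particular it is graded commutative and associative.

At the origin, the inclusion chooses cycles representing homology classes, $\pi$ sends a cycle to its class, and $\tstar$ is $\Phi(P)$. Hence the value of $\star$ at zero is the small pair-of-pants product.
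\end{proof}

\begin{remark}
A product which is graded commutative already on the chain level, as in \cite{F}, is given by $T_P+\frac12\LL_{\tX}T_C$. It induces the same product on cohomology.
\end{remark}

\section{Relation with the contact homology of the mapping torus}

We use two known facts. Write $ab$ for the pair-of-pants product and $\Delta$ for the BV operator.

First, the asymptotic markers at the punctures $\infty,0,1$ of $\IC\setminus\{0,1\}$ form a torus with angular coordinates $(\tau_\infty,\tau_1,\tau_2)$. A one-cycle in this torus defines an operation on Floer homology, which depends only on the homology class of the cycle and is additive in it. Turning one marker composes the product with $\Delta$ at that puncture. So, up to an overall sign, the class $(n_\infty,n_1,n_2)$ gives
\begin{equation}\label{bv}
n_\infty\,\Delta(ab)-n_1\,(\Delta a)b-(-1)^{|a|}n_2\,a\,\Delta b.
\end{equation}
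See \cite[Section 2.5]{Ab}. The family $F_2$ has class $\pm(1,1,1)$ and gives the usual Lie bracket.

Second, the continuation maps $\HF(\phi^k)\to\SH(M)$ respect the product and $\Delta$. Viterbo's isomorphism \cite{Ab} and \cite[Theorem 10]{Men} give
\[
\SH(T^*S^1)=\Lambda[x^{\pm1},\vartheta],\qquad\Delta(x^j)=0,\qquad\Delta(x^j\vartheta)=jx^j,
\]
with $x$ even and $\vartheta$ odd.

\begin{proof}[Proof of Proposition \ref{false}]
Let the two inputs have weights $k_1,k_2$, and put $k=k_1+k_2$. A holomorphic pair of pants in the cylinder over the mapping torus consists of a Floer solution and a branched cover of $\IC^*$. Modulo translation in the target, the cover is
\[
h(w)=e^{i\sigma}w^{k_1}(w-1)^{k_2}.
\]
The markers are directions along which $h$ is asymptotically positive real; see the proof of \cite[Proposition 2.7]{F}. Thus $\sigma+k\tau_\infty$, $\sigma+k_1\tau_1$ and $\sigma+k_2\tau_2$ are constant. As $\sigma$ varies, the markers trace a cycle whose class is a nonzero multiple of $(1/k,1/k_1,1/k_2)$. By \eqref{bv}, the quadratic term of $X'$ is the bracket
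\[
\{a,b\}=c\,\Bigl(\frac1k\,\Delta(ab)-\frac1{k_1}\,(\Delta a)b-\frac{(-1)^{|a|}}{k_2}\,a\,\Delta b\Bigr),
\]
where $c=c(k_1,k_2)\neq0$ collects the combinatorial factors.

Suppose that $\LL_{X'}\star=0$. Since $X'$ has no constant or linear term, the part of this equation which is linear in $q$ says that every $\{e,\cdot\}$ is a derivation of the pair-of-pants product. For large slope there are $e,a,b\in\HF(\phi)$ mapping to $1,x,\vartheta$ in $\SH(T^*S^1)$. Then $\{e,a\}$ and $\{e,b\}$ map to zero, whereas $\{e,ab\}$ maps to
\[
c(1,2)\Bigl(\frac13-\frac12\Bigr)\Delta(x\vartheta)=-\frac{c(1,2)}6\,x\neq0.
\]
This is a contradiction.
\end{proof}

The proof shows that no rescaling of the generators by functions of the weight can remove the problem. For closed $M$ one has $\Delta=0$, so both brackets vanish on homology. We do not compare the higher terms of $X$ and $X'$ in that case.

\section*{Appendix: Transversality and compactness}

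Here we prove Proposition \ref{stokes}. The construction follows \cite[Section 9]{Se}. For Liouville domains it is carried out over the same spaces $\overline F_r$ in \cite{BES}.

\medskip\noindent\emph{Floer data}\medskip

In the open case write $\omega=d\lambda$ on the end, where $\lambda=\rho\alpha$, $\alpha$ is the contact form and $\rho$ is the radial coordinate. We may assume that $H^k=k\mu\rho$ for $\rho\geq1$, so that no orbit meets this region. All almost complex structures satisfy $d\rho\circ J=-\lambda$ there. Our convention is $\omega(\cdot,X_H)=dH$, and the sign of $\mu$ plays no role. For closed $M$, ignore every condition involving $\rho$.

Fix $z\in F_r$ and weights $k_1,\dots,k_r$, and give $\infty$ the weight $\sum k_i$. On $\Sigma=\IC\setminus\{z_1,\dots,z_r\}$ choose disjoint cylindrical ends of the form
\[
w=w_0+Re^{-2\pi(s+it)},\qquad R>0,
\]
with $w_0=z_i$ and $s\geq0$ at $z_i$, and with $s\leq0$ at $\infty$. The condition $R>0$ says that the markers are parallel. Choose a domain-dependent compatible $J$ and a one-form $K$ on $\Sigma$ with values in $C^\infty(M)$. We require that $(K,J)=(H^kdt,J^k)$ on an end of weight $k$, and that $K=\mu\rho\beta$ for $\rho\geq2$ with a closed one-form $\beta$. Such a $\beta$ exists because the weights add up. The equation and the topological energy are
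\[
(du-X_K)^{0,1}=0,\qquad E(u)=\int_\Sigma u^*\omega-d(u^*K).
\]
In $\Phi(B)$ and in $\delta$, a rigid solution is counted with its sign and with the Novikov variable raised to the power $E(u)$.

Ends are glued by maps $w\mapsto aw+b$ with $a>0$, so gluing produces data of the same kind. We choose the data by induction on $r$, consistently in the sense of \cite[(9g), (9i)]{Se}. Near the boundary of $\overline F_r$ they are the glued data, up to a term which is supported away from the ends and necks and vanishes to infinite order at the boundary. They extend over the interior because the space of choices is contractible. This can be done equivariantly under relabelling. Indeed, the symmetric group acts freely on $F_r$, since no nontrivial map $w\mapsto aw+b$ with $a>0$ preserves a finite set of at least two points.

\medskip\noindent\emph{A priori bounds}\medskip

Let $f=\rho\circ u$. Wherever $f\geq1$ and $K=\mu\rho\beta$ along $u$, the equation gives $df\circ j=-u^*\lambda+\mu f\beta$. Since $d\beta=0$,
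\[
-d(df\circ j)=u^*\omega-\mu\,df\wedge\beta=\tfrac12|du-X_K|^2\,d\mathrm{vol}\geq0.
\]
So $f$ is subharmonic there, and the maximum principle gives $f\leq2$.

The geometric energy differs from $E(u)$ by the integral of the curvature of $K$. The curvature vanishes on the ends, on the necks and for $\rho\geq2$. As $\overline F_r$ is compact, the difference is bounded in terms of the weights.

\medskip\noindent\emph{Transversality}\medskip

Let $U\subset\Sigma$ be the complement of the ends and necks. Every solution maps some point of $U$ outside $\{\rho\geq2\}$. Otherwise $f$ would be subharmonic on the nonempty relatively compact set $\{f>1\}$, which is impossible.

Near such a point $K$ can be perturbed freely. An element of the cokernel of the linearized operator which annihilates all these perturbations vanishes on an open set, and hence everywhere by unique continuation. So the universal linearized operator is onto, even with the domain held fixed. Since relabelling acts freely, this remains true for equivariant perturbations. By the Sard--Smale theorem, at each step of the induction generic data are regular over any prescribed countable collection of submanifolds of $F_r$. We take our families and the factors of their strata.

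\medskip\noindent\emph{Ends of the moduli spaces}\medskip

We use the following classical results; see \cite{Sa,Sch,R} and \cite[Section 9]{Se} for (a) and (b), and \cite{FH} and \cite[Chapters 1--2]{Ab} for (c).
\begin{enumerate}
\item[(a)] \emph{Compactness.} A sequence of solutions with fixed asymptotics, bounded geometric energy and images in a compact set has a convergent subsequence. The limit consists of solutions on the components of a limit domain, Floer cylinders and holomorphic spheres. Index and topological energy are additive, and a sphere contributes $2c_1$ to the index.
\item[(b)] \emph{Gluing.} Consider two rigid regular solutions joined along an orbit. Suppose that they lie over a face $B'\times B''$, or that one lies over $B$ and the other is a Floer cylinder modulo translation. Then the pair is the limit of exactly one end of the one-dimensional moduli space over $B$.
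\item[(c)] \emph{Orientations.} There are graded orientation lines $o_\gamma$ for the orbits and, for each regular moduli space $\mathcal M$ over $B$, isomorphisms
\[
\det TB\otimes o_{\gamma_1}\otimes\dots\otimes o_{\gamma_r}\cong\det T\mathcal M\otimes o_{\gamma_\infty}
\]
which are compatible with gluing and relabelling. For rigid solutions they define the signs.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{stokes}]
Take a sequence with $E$ bounded above in a moduli space over $B$ of dimension $e\leq1$. By the a priori bounds, (a) applies. Suppose that the limit lies over a stratum of codimension $c$, contains $p$ nonstationary Floer cylinders, and has spheres of total Chern number $\nu$. Discard the spheres and the stationary cylinders. What remains lies in a product of regular moduli spaces of total dimension $e-c-p-2\nu$, so this number is nonnegative. By semimonotonicity every nonconstant sphere has $c_1\geq1$. Hence there are no spheres, and $c+p\leq e$.

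For $e=0$ there are thus finitely many solutions below each energy level, so $\Phi(B)$ is defined over $\Lambda$. Its parity and equivariance follow from (c).

For $e=1$, regularity and (b) show that the part of given energy compactifies to a one-manifold with boundary. The boundary points are the rigid solutions over $\del B$, and the rigid solutions over $B$ with one cylinder attached. By (c), the first kind contributes $\Phi(\del B)$. Translation of the cylinder points outwards at one type of puncture and inwards at the other. At an input it must also be moved past $\det TB$, which gives the factor $(-1)^{\dim B}$. So the second kind contributes a universal sign times
\[
\delta\circ\Phi(B)-(-1)^{\dim B}\sum_i\Phi(B)\circ_i\delta.
\]
We orient the translation direction in the definition of $\delta$ so that this sign is $-1$. The signed count of boundary points is zero, which is \eqref{ends}.
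\end{proof}

The two ends of an interval represent the same homology class. So $E(u)$ may be replaced by any other exponent which depends only on this class and is additive under gluing, provided the sums converge. This covers the exponent $c_1$ used in \cite{F} whenever the orbits and the index bound the energy.

\begin{thebibliography}{AGV}

\bibitem[Ab]{Ab} M. Abouzaid, \emph{Symplectic cohomology and Viterbo's theorem}, in: Free loop spaces in geometry and topology, EMS, 2015. Numbering as in arXiv:1312.3354.

\bibitem[AGV]{AGV} M. Abouzaid, Y. Groman, U. Varolgunes, \emph{Framed $E_2$ structures in Floer theory}, arXiv:2210.11027.

\bibitem[Alm]{Alm} J. Alm, \emph{Two-colored noncommutative Gerstenhaber formality and infinity Duflo isomorphism}, arXiv:1104.2194.

\bibitem[BES]{BES} M. S. Borman, M. El Alami, N. Sheridan, \emph{An $L_\infty$ structure on symplectic cohomology}, arXiv:2408.09163.

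\bibitem[F]{F} O. Fabert, \emph{Higher algebraic structures in Hamiltonian Floer theory}, Adv. Geom. 20 (2020); arXiv:1412.2682.

\bibitem[FS]{FS} O. Fabert, J.-D. Salchow, \emph{The $L_\infty$-structure on symplectic cohomology}, arXiv:1903.12143.

\bibitem[FH]{FH} A. Floer, H. Hofer, \emph{Coherent orientations for periodic orbit problems in symplectic geometry}, Math. Z. 212 (1993), 13--38.

\bibitem[GJ]{GJ} E. Getzler, J. D. S. Jones, \emph{Operads, homotopy algebra and iterated integrals for double loop spaces}, arXiv:hep-th/9403055.

\bibitem[K]{K} M. Kontsevich, \emph{Deformation quantization of Poisson manifolds}, Lett. Math. Phys. 66 (2003), 157--216.

\bibitem[Men]{Men} L. Menichi, \emph{String topology for spheres}, Comment. Math. Helv. 84 (2009); arXiv:math/0609304.

\bibitem[Mer]{Mer} S. A. Merkulov, \emph{Operads, deformation theory and $F$-manifolds}, arXiv:math/0210478.

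\bibitem[PS]{PS} D. Pomerleano, P. Seidel, \emph{The quantum connection, Fourier--Laplace transform, and families of $A_\infty$-categories}, arXiv:2308.13567.

\bibitem[R]{R} A. F. Ritter, \emph{Topological quantum field theory structure on symplectic cohomology}, J. Topol. 6 (2013), 391--489.

\bibitem[Sa]{Sa} D. Salamon, \emph{Lectures on Floer homology}, in: Symplectic geometry and topology, IAS/Park City Math. Ser. 7, AMS, 1999.

\bibitem[Sch]{Sch} M. Schwarz, \emph{Cohomology operations from $S^1$-cobordisms in Floer homology}, Ph.D. thesis, ETH Z\"urich, 1995.

\bibitem[Se]{Se} P. Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, EMS, 2008.

\bibitem[Su]{Su} D. Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. IH\'ES 47 (1977), 269--331.

\end{thebibliography}

\end{document}
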